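\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bpr}{\noindent\textbf{Proof}: }
\newcommand{\eprsk}{~$\blacksquare$\medskip}

\title{Maximal Haagerup subgroups in $\Z^{n+1}\rtimes GL_2(\Z)$,\\ without relative property (T)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a non-amenable subgroup of $GL_2(\Z)$, acting on the group $P_n(\Z)\simeq\Z^{n+1}$ of integral binary forms of degree $n\geq 1$. We give a short, self-contained proof of Valette's classification of the maximal Haagerup subgroups of $P_n(\Z)\rtimes G$. It uses neither relative property (T), nor Furstenberg's lemma, nor Zariski density, nor irreducibility. The main point is that $d$ independent samples from a spectral measure of a $C_0$-representation of $\Z^d$ almost surely form a basis of $\R^d$.
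\end{abstract}

\section{Introduction}

The Haagerup property is shared by amenable groups and free groups, but it can be lost in a semi-direct product, the standard example being $\Z^2\rtimes SL_2(\Z)$ (see \cite{CCJJV}). To locate the failure, one can ask for the subgroups that are maximal among those with the Haagerup property. Y.~Jiang and A.~Skalski introduced this problem and solved it for $\Z^2\rtimes SL_2(\Z)$ (Theorem 2.12 in \cite{JiSk}). A.~Valette \cite{Val} then extended their answer to binary forms of any degree.

To state his result, write $P_n(\Z)\simeq\Z^{n+1}$ for the homogeneous component of degree $n$ of $\Z[X,Y]$. The group $GL_2(\Z)$ acts on it by substitution:
$$(\rho_n(g)P)(X,Y)=P((X,Y)g).$$

\begin{Thm}[Theorem 1.3 in \cite{Val}]\label{main}
Let $n\geq 1$ and let $G\subset GL_2(\Z)$ be a non-amenable subgroup. A subgroup $H$ of $P_n(\Z)\rtimes_{\rho_n}G$ is maximal Haagerup if and only if it is of one of the following two types.
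\begin{enumerate}
\item $H=P_n(\Z)\rtimes_{\rho_n}C$ for a maximal amenable subgroup $C$ of $G$.
\item $H=\{(b(g),g):g\in K\}$ for a non-amenable subgroup $K$ of $G$ and a 1-cocycle $b:K\to P_n(\Z)$ which does not extend to a 1-cocycle on any strictly larger subgroup of $G$.
\end{enumerate}
In the first case $H$ is amenable. In the second case $H\simeq K$ is non-amenable, and $b$ can be a 1-coboundary only when $K=G$.
\end{Thm}

The proof in \cite{Val} has three stages. First, non-amenable subgroups of $SL_2(\Z)$ are Zariski dense, so $\rho_n$ is irreducible on them. Second, irreducibility, the self-duality of $\rho_n$ and Furstenberg's lemma (Corollary 3.2.2 in \cite{Zim}) are used to check Burger's criterion for relative property (T) (Proposition 7 in \cite{Burger}). Third, these two results are combined in a case analysis on the rank of $H\cap P_n(\Z)$.

We replace the three stages by a direct proof of the following fact, which we apply to $A=H\cap P_n(\Z)$ whatever its rank. Here $Z_H(A)$ is the centralizer of $A$ in $H$.

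\begin{Prop}\label{key}
Let $H$ be a countable Haagerup group with a normal subgroup $A\simeq\Z^d$, $d\geq 1$. Then $H/Z_H(A)$ is amenable.
\end{Prop}

The Haagerup property provides probability measures on $\R^d$ that are almost invariant under $H/Z_H(A)\subset GL_d(\Z)$. In arguments for relative property (T), one only knows that such measures vanish at the origin; one then has to push them to projective space and analyse the invariant measures there. Under the Haagerup property they vanish on \emph{every linear hyperplane}. So their $d$-th powers live on $GL_d(\R)$, and a discrete subgroup of $GL_d(\R)$ that almost preserves probability measures on $GL_d(\R)$ is amenable. After this, the only thing to know about $\rho_n$ is that non-zero forms have amenable stabilizers.

\begin{Rem}
What we offer as new is the proof of Proposition \ref{key}, rather than its statement. Cornulier and Valette obtained the analogous statement for semi-direct products $\R^d\rtimes\Gamma$, by means of Furstenberg's lemma and relative property (T) (Proposition 2.2 in \cite{CoVa}). The passage from almost invariant vectors to almost invariant measures (Claim 2 below) is standard: see Burger \cite{Burger}, Shalom \cite{Sha}, and Cornulier and Tessera \cite{CoTe}, who also consider non-split extensions and measures with $C_0$ Fourier transform. Claim 1 is a variant of the classical fact that such measures have no atoms. Taking a power of a measure to reach a proper action is a familiar device for actions on boundaries. Finally, Lemma \ref{stab} rests on the factorization of binary forms, which Jolissaint and Valette used to prove the stronger result that $SL_2(\Z)$ acts amenably on the projective space of forms (Proposition 3.5 in \cite{JoVa}).
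\end{Rem}

Section 2 lists the textbook facts that we use and deals with the stabilizers. We prove Proposition \ref{key} in section 3 and deduce Theorem \ref{main} in section 4.

\section{Generalities}

\subsection{Haagerup property}

A countable group $H$ is \emph{Haagerup} if it has a unitary representation $\sigma$ such that:
\begin{itemize}
\item $\sigma$ is $C_0$, i.e.\ $\langle\sigma(h)\xi,\eta\rangle\to 0$ as $h\to\infty$, for all vectors $\xi,\eta$;
\item there are unit vectors $\xi_k$ with $\|\sigma(h)\xi_k-\xi_k\|\to 0$ as $k\to\infty$, for all $h\in H$.
\end{itemize}
This property visibly passes to subgroups. It holds for amenable groups and for the virtually free group $GL_2(\Z)$ (see Chapter 1 of \cite{CCJJV}). We also use that virtually solvable groups are amenable, and that amenability is stable under subgroups, quotients and extensions.

\subsection{Spectral measures}

We parametrize the characters of $\Z^d$ by the cube $Q=[-\frac12,\frac12)^d$. Let $\sigma$ be a unitary representation of $\Z^d$. By the spectral theorem (see Appendix D of \cite{BHV}), there is a projection-valued Borel measure $E$ on $\R^d$, concentrated on $Q$, with $\sigma(a)=\int e^{2\pi i\,x\cdot a}\,dE(x)$. For a unit vector $\xi$, put $\mu_\xi(B)=\langle E(B)\xi,\xi\rangle$. This is the only probability measure on $\R^d$ which is concentrated on $Q$ and satisfies
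\begin{equation}\label{fourier}
\int e^{2\pi i\,x\cdot a}\,d\mu_\xi(x)=\langle\sigma(a)\xi,\xi\rangle\qquad(a\in\Z^d).
\end{equation}
For probability measures $\mu,\nu$, write $\|\mu-\nu\|=\sup_B|\mu(B)-\nu(B)|$, with $B$ ranging over Borel sets. Then
\begin{equation}\label{tv}
\|\mu_\xi-\mu_\eta\|\leq 2\|\xi-\eta\|,\qquad \|\mu^{\otimes d}-\nu^{\otimes d}\|\leq d\,\|\mu-\nu\|.
\end{equation}
The first inequality holds because $\|E(B)\|\leq 1$. The second follows from Fubini's theorem, changing one factor at a time.

\subsection{1-cocycles}

Let $V$ be a $G$-module and $K$ a subgroup of $G$. A map $b:K\to V$ is a \emph{1-cocycle} if $b(gh)=b(g)+gb(h)$ for all $g,h\in K$. This says precisely that its graph $\{(b(g),g):g\in K\}$ is a subgroup of $V\rtimes G$. Hence the subgroups of $V\rtimes G$ meeting $V$ trivially are exactly the graphs of 1-cocycles defined on subgroups of $G$, and inclusion of graphs corresponds to extension of cocycles. A \emph{1-coboundary} $g\mapsto gv-v$ always extends to $G$, by the same formula.

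\subsection{About binary forms}

\begin{Lem}\label{stab}
For $n\geq 1$, the stabilizer in $GL_2(\Z)$ of a non-zero $P\in P_n(\Z)$ is amenable.
\end{Lem}

\bpr Write $P=\ell_1\cdots\ell_n$ as a product of linear forms over $\C$. By unique factorization, the stabilizer permutes the lines $\C\ell_1,\dots,\C\ell_n$ in the plane $\C X\oplus\C Y$, on which $GL_2(\Z)$ acts faithfully. So a subgroup of finite index preserves $\C\ell_1$. That subgroup is triangular in a suitable basis, hence solvable.
\eprsk

\section{Free abelian normal subgroups}

\noindent\textbf{Proof of Proposition \ref{key}:} Identify $A$ with $\Z^d$, and define $\gamma_h\in GL_d(\Z)$, for $h\in H$, by
$$(\gamma_hx)\cdot a=x\cdot(h^{-1}ah)\qquad(x\in\R^d,\ a\in A).$$
The map $h\mapsto\gamma_h$ is a homomorphism with kernel $Z_H(A)$. We must show that its image $\Gamma$ is amenable. Take $\sigma$ and $(\xi_k)$ as in the definition of the Haagerup property, and let $E$ and $\mu_k=\mu_{\xi_k}$ be the measures associated with $\sigma|_A$.

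\medskip
\emph{Claim 1: $\mu_k(L)=0$ for every $k$ and every linear hyperplane $L\subset\R^d$.}

Write $L=u^\perp$ with $u\neq 0$. By Dirichlet's pigeonhole principle in $\R^d/\Z^d$, there are integers $m_j\to\infty$ and vectors $a_j\in\Z^d$ with $a_j-m_ju\to 0$. Then $a_j\to\infty$, while $x\cdot a_j\to 0$ for every $x\in L$. By dominated convergence, and since $\sigma$ is $C_0$,
$$\mu_k(L)=\lim_j\int_L e^{2\pi i\,x\cdot a_j}\,d\mu_k(x)=\lim_j\,\langle\sigma(a_j)E(L)\xi_k,\xi_k\rangle=0.$$

\medskip
\emph{Claim 2: $\|\gamma_*\mu_k-\mu_k\|\to 0$ for every $\gamma\in\Gamma$, acting linearly on $\R^d$.}

Write $\gamma=\gamma_h$, and let $\overline{\gamma}:Q\to Q$ be $\gamma$ followed by reduction modulo $\Z^d$. For $a\in A$ we have
$$\int e^{2\pi i\,(\overline{\gamma}x)\cdot a}\,d\mu_k(x)=\langle\sigma(h^{-1}ah)\xi_k,\xi_k\rangle=\langle\sigma(a)\sigma(h)\xi_k,\sigma(h)\xi_k\rangle,$$
so $\overline{\gamma}_*\mu_k=\mu_{\sigma(h)\xi_k}$ by (\ref{fourier}). The maps $\gamma$ and $\overline{\gamma}$ agree on some ball $\{|x|<r\}$ with $r>0$. Hence, by (\ref{tv}),
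$$\|\gamma_*\mu_k-\mu_k\|\leq\mu_k\{|x|\geq r\}+2\|\sigma(h)\xi_k-\xi_k\|.$$
The second term tends to $0$. So does the first: if $e_1,\dots,e_d$ is the standard basis of $\Z^d$, the inequality $4|t|\leq|e^{2\pi it}-1|$ for $|t|\leq\frac12$ gives
$$16r^2\mu_k\{|x|\geq r\}\leq\sum_{j=1}^d\int|e^{2\pi ix_j}-1|^2\,d\mu_k(x)=\sum_{j=1}^d\|\sigma(e_j)\xi_k-\xi_k\|^2\to 0.$$
Claim 2 follows.

\medskip
Now let $\nu_k=\mu_k^{\otimes d}$, viewed as the law of a $d\times d$ matrix with independent columns of law $\mu_k$. By Claim 1 and Fubini's theorem, almost surely no column lies in the span of the preceding ones. So $\nu_k$ is a probability measure on $GL_d(\R)$. Let $\Gamma$ act on $GL_d(\R)$ by left multiplication, i.e.\ column by column. By Claim 2 and (\ref{tv}), we have $\|\gamma_*\nu_k-\nu_k\|\to 0$ for every $\gamma\in\Gamma$.

Since $\Gamma$ is discrete, there is a Borel set $D$ with $GL_d(\R)=\bigsqcup_{\gamma\in\Gamma}\gamma D$: in each coset $\Gamma M$, select the lexicographically first of the finitely many matrices of least Euclidean norm. Taking limits along a free ultrafilter $\omega$, we see that
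$$m(S)=\lim_{k\to\omega}\nu_k(SD)\qquad(S\subset\Gamma)$$
is a left-invariant, finitely additive probability measure on $\Gamma$. So $\Gamma$ is amenable.
\eprsk

\section{Maximal Haagerup subgroups}

Let $n$ and $G$ be as in Theorem \ref{main}. Put $V=P_n(\Z)$, and let $q:V\rtimes G\to G$ be the projection. We first determine all the Haagerup subgroups, maximal or not.

\begin{Cor}\label{all}
A subgroup $H$ of $V\rtimes G$ is Haagerup if and only if $H$ is amenable or $H\cap V=\{0\}$.
\end{Cor}

\bpr Amenable groups are Haagerup, and if $H\cap V=\{0\}$ then $q$ embeds $H$ in the Haagerup group $G$.

Conversely, suppose that $H$ is Haagerup and that $A=H\cap V$ contains some $P\neq 0$. Then $A$ is normal in $H$ and free abelian of finite positive rank, so $H/Z_H(A)$ is amenable by Proposition \ref{key}. Conjugation by $(v,g)$ acts on $V$ as $\rho_n(g)$. Therefore $Z_H(A)\subset V\rtimes\mathrm{Stab}_G(P)$, and this group is amenable by Lemma \ref{stab}. Hence $H$ is amenable.
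\eprsk

\noindent\textbf{Proof of Theorem \ref{main}:} Let $H$ be a subgroup of $V\rtimes G$.
\begin{enumerate}
\item Suppose that $H$ is amenable, and put $C=q(H)$. For each amenable subgroup $C'$ with $C\subset C'\subset G$, the group $V\rtimes C'$ is amenable and contains $H$. If $H$ is maximal Haagerup, all these groups equal $H$. This means that $H=V\rtimes C$ and that $C$ is maximal amenable in $G$.

Conversely, let $H=V\rtimes C$ with $C$ maximal amenable, and let $H'$ be a Haagerup subgroup containing $H$. As $V\subset H'$, the group $H'$ is amenable by Corollary \ref{all}. So $q(H')=C$, and $H'=H$.

\item Suppose that $H$ is non-amenable. By Corollary \ref{all}, a subgroup containing $H$ (possibly $H$ itself) is Haagerup if and only if it meets $V$ trivially, that is, if and only if it is the graph of a 1-cocycle. So $H$ is maximal Haagerup exactly when it is the graph of a 1-cocycle $b$ on $K=q(H)$ with no extension to a strictly larger subgroup of $G$. In that case $K\simeq H$ is non-amenable, and if $b$ is a 1-coboundary then it extends to $G$, which forces $K=G$.
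\eprsk
\end{enumerate}

\begin{Rem}
The same proof gives Theorem \ref{main} for any countable Haagerup group $G$ acting by automorphisms on $V=\Z^N$, $N\geq 1$, provided that all non-zero vectors have amenable stabilizers. This includes reducible actions, such as that of a subgroup of $GL_2(\Z)$ on $P_{n_1}(\Z)\oplus\dots\oplus P_{n_s}(\Z)$ with all $n_i\geq 1$.

The condition on stabilizers is also necessary. If $v\neq 0$ has a non-amenable stabilizer $K$, then the Haagerup group $\Z v\times K$ lies in a maximal Haagerup subgroup (Proposition 1.3 in \cite{JiSk}). That subgroup is non-amenable and meets $V$ non-trivially, so it is of neither type.
\end{Rem}

\end{document}
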